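\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fh}{{}_2F_1}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{An elementary diagonalization of the finite Hilbert transform\\ on two adjacent intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bertola, Blackstone, Katsevich and Tovbis that explicitly diagonalizes the finite Hilbert transforms between $[b_L,0]$ and $[0,b_R]$, for arbitrary $b_L<0<b_R$. We exhibit a complete family of elementary functions that have the same inner products as a family of sines, and on which the transform acts as a convolution. The diagonalizing operator sends the first family to the second, and its kernel is found by Fourier inversion. The proof uses no Riemann-Hilbert problem, differential operator or asymptotics, and it does not assume the Mehler-Fock theorem.
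\end{abstract}

\tableofcontents

\section{Introduction}

For two finite unions of intervals $I_1,I_2\subset\R$, the finite Hilbert transform (FHT) from $I_1$ to $I_2$ is
\begin{equation}
\CH:L^2(I_1)\to L^2(I_2),\qquad \CH[f](y)=\frac1\pi\int_{I_1}\frac{f(x)}{x-y}\,dx .
\end{equation}
One would like to know the spectrum of $\CH^*\CH$ and to have explicit unitary maps that turn $\CH$ into a multiplication operator. The case $I_1=I_2$ is classical \cite{KP59}. Other configurations come from tomography with incomplete data. Separated intervals, and two partially overlapping ones, give discrete spectrum \cite{BKT16,AK14}, whereas a point at which $I_1$ and $I_2$ touch produces absolutely continuous spectrum \cite{KT16,BKT20}. The basic example of the latter kind is the pair $[b_L,0]$, $[0,b_R]$, which has recently appeared in electrical impedance tomography as well \cite{LPS26}.

Three routes to the diagonalization of this example are available.
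\begin{enumerate}
\item Katsevich and Tovbis \cite{KT16} apply Titchmarsh-Weyl theory to a singular differential operator that commutes with the FHT. Their formulas are explicit for $b_L=-b_R$ and asymptotic otherwise.
\item Bertola, Blackstone, Katsevich and Tovbis \cite{BBKT} obtain explicit formulas for all endpoints. They solve a matrix Riemann-Hilbert problem (RHP), compute the jump of the resolvent across the spectrum, rule out eigenvalues, and find a generating vector. They also make the first route explicit.
\item A M\"obius change of variables, as in \cite[Lemma 3.1]{BKT20}, reduces the FHT to the Hankel operator of Mehler \cite{Meh81}. One can then quote Mehler's eigenfunction formula and the unitarity of the Mehler-Fock transform \cite{Meh81,Foc43}. That transform is put to similar use for the Hilbert matrix in \cite{MV24}.
\end{enumerate}
The third route is the shortest, but the two quoted facts carry all of its difficulty. Yafaev \cite[Section 3]{Yaf10} proves them by means of a self-adjoint realization of the Legendre operator, the eigenfunction expansion for a Schr\"odinger operator with singular potential, and the asymptotics of Legendre functions. Unitarity can also be reached by factoring the transform into an Abel transform and a cosine transform, see \cite{Koo75}.

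We keep the M\"obius map and replace everything after it by two computations with the functions
\begin{equation}\label{ut}
u_t(\xi):=\frac{\sinh t\,\cosh t}{(\xi+\cosh^2t)^{3/2}}=-\frac{\partial}{\partial t}\frac{1}{\sqrt{\xi+\cosh^2t}},\qquad t\in\R,\quad \xi>-1.
\end{equation}
The first computation is an antiderivative and the second is a substitution. Together with the inversion of the Fourier sine transform, they give:
\begin{enumerate}
\item The diagonalization of Mehler's operator, with unitarity proved before any eigenfunction is introduced;
\item The main theorem of \cite{BBKT}, with the same kernels and spectral measures, including the nature of the spectrum and the resolution of the identity (Theorem \ref{main});
\item The diagonalization of the two FHTs themselves, in the normalization of \cite[Section 4]{BBKT} (Corollary \ref{cor}).
\end{enumerate}
The solution of the RHP and its asymptotics are separate results of \cite{BBKT}. We neither use nor reprove them.

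Several ingredients are old. The reduction in Proposition \ref{mobius} is standard, and Theorems \ref{unitary} and \ref{kernel} together are the classical Mehler-Fock theorem in the form given in \cite{Yaf10}. The choice \eqref{ut} is suggested by a classical integral for the Legendre function \cite[14.12.4]{DLMF}; the derivative in $t$ is taken in order to land in $L^2$. Passing to the Fourier transform in a hyperbolic variable is also the idea of the Abel transform method. Finally, it is a familiar device to study such a transform through the image of a complete system; see \cite{Koo85}, where Jacobi polynomials go to Wilson polynomials, and the survey \cite{Ner12}. What we add is the direct proof from Lemmas \ref{gram} and \ref{conv}, which we have not found in the literature.

Section \ref{secM} reduces the problem to one operator $\CM$ and contains the two computations. In Section \ref{secF} we diagonalize $\CM$, and in Section \ref{secH} we return to the FHT. Appendix \ref{app} writes the kernel as a hypergeometric function and matches it with the notation of \cite{BBKT}.

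\section{Integral operator $\CM$ and the functions $u_t$}\label{secM}

Fix $b_L<0<b_R$ and write $I_L=(b_L,0)$, $I_R=(0,b_R)$. The index $j$ always stands for $L$ or $R$. The operators to be diagonalized are $\CH_L:L^2(I_L)\to L^2(I_R)$ and $\CH_R=-\CH_L^*:L^2(I_R)\to L^2(I_L)$, given by
\begin{equation}
\CH_L[f](y):=\frac1\pi\int_{b_L}^0\frac{f(x)}{x-y}\,dx,\qquad
\CH_R[f](x):=\frac1\pi\int_0^{b_R}\frac{f(y)}{y-x}\,dy .
\end{equation}

\subsection{Definition and properties of $\CM$}

Mehler's operator acts in $L^2(0,\infty)$ by
\begin{equation}\label{M}
\CM[g](\xi):=\frac1\pi\int_0^\infty\frac{g(\eta)}{1+\xi+\eta}\,d\eta .
\end{equation}
It is bounded, by Hilbert's inequality, and self-adjoint. Put
\begin{equation}\label{xi}
\ell:=b_R-b_L,\qquad \kappa:=\frac{|b_L|b_R}{\ell},\qquad
\xi_L(x):=-\frac{b_R}{\ell}-\frac{\kappa}{x},\qquad
\xi_R(x):=\frac{b_L}{\ell}+\frac{\kappa}{x}.
\end{equation}
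Then $\xi_j$ maps $I_j$ bijectively onto $(0,\infty)$, and $|\xi_j'(x)|=\kappa/x^2$. Hence
\begin{equation}
V_j:L^2(0,\infty)\to L^2(I_j),\qquad V_j[g](x):=\frac{\sqrt\kappa}{|x|}\,g(\xi_j(x)),
\end{equation}
is unitary.

\begin{proposition}\label{mobius}
We have $\CH_L=-V_R\CM V_L^*$ and $\CH_R=V_L\CM V_R^*$.
\end{proposition}

\begin{proof}
For $x\in I_L$ and $y\in I_R$, \eqref{xi} gives $1+\xi_L(x)+\xi_R(y)=\kappa(1/y-1/x)$, that is,
\[
\frac1{y-x}=\frac{\sqrt\kappa}{|x|}\cdot\frac{1}{1+\xi_L(x)+\xi_R(y)}\cdot\frac{\sqrt\kappa}{|y|}.
\]
Both formulas follow on taking $\xi_L(x)$, respectively $\xi_R(y)$, as the variable of integration.
\end{proof}

\subsection{Two identities for $u_t$}

The functions \eqref{ut} belong to $L^2(0,\infty)$ and are odd in $t$.

\begin{lemma}\label{gram}
For all $s,t\in\R$,
\begin{equation}\label{grameq}
\int_0^\infty u_t(\xi)u_s(\xi)\,d\xi=\frac12\left(\sech^2\frac{t-s}2-\sech^2\frac{t+s}2\right).
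\end{equation}
In particular, $\|u_t\|\le1$.
\end{lemma}

\begin{proof}
Let $A=\sqrt{\xi+\cosh^2t}$ and $B=\sqrt{\xi+\cosh^2s}$. Since $A'=1/(2A)$ and $B'=1/(2B)$,
\[
\frac{d}{d\xi}\ln\big(AB(A+B)^2\big)=\frac{(A+B)^2}{2A^2B^2},\qquad\text{and so}\qquad
\frac{d}{d\xi}\,\frac{-2}{AB(A+B)^2}=\frac1{A^3B^3}.
\]
The integral therefore equals $2\sinh t\sinh s/(\cosh t+\cosh s)^2$. It remains to insert
\[
\sinh t\sinh s=\cosh^2\frac{t+s}2-\cosh^2\frac{t-s}2,\qquad
\cosh t+\cosh s=2\cosh\frac{t+s}2\cosh\frac{t-s}2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{conv}
For all $t\in\R$ and $\xi>-1$,
\begin{equation}\label{conveq}
\CM[u_t](\xi)=\frac1\pi\int_\R\frac{u_s(\xi)}{\cosh(t-s)}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Write $c=\cosh t$. The substitution $\eta=c^2(1+\xi)/r$ gives
\[
\pi\CM[u_t](\xi)=\sinh t\int_0^\infty\frac{c\,d\eta}{(1+\xi+\eta)(\eta+c^2)^{3/2}}
=\sinh t\int_0^\infty\frac{\sqrt r\,dr}{(c^2+r)(1+\xi+r)^{3/2}} .
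\]
Now put $r=\sinh^2s$, $s>0$. Then $(1+\xi+r)^{-3/2}dr=2u_s(\xi)\,ds$, and the last expression becomes
\[
\int_0^\infty\frac{2\sinh t\sinh s}{\cosh^2t+\sinh^2s}\,u_s(\xi)\,ds
=\int_0^\infty\left(\frac1{\cosh(t-s)}-\frac1{\cosh(t+s)}\right)u_s(\xi)\,ds .
\]
As $u_s$ is odd in $s$, this is the integral in \eqref{conveq}.
\end{proof}

\section{Diagonalization of $\CM$}\label{secF}

\subsection{Basic facts about the sine transform}

We use two tabulated Fourier integrals \cite[3.981.3, 3.982.1]{GR}, the second in inverted form:
\begin{equation}\label{table}
\frac1\pi\int_\R\frac{e^{2i\mu t}}{\cosh t}\,dt=\sech\pi\mu,\qquad
\sech^2\frac t2=16\int_0^\infty\frac{\mu\cos2\mu t}{\sinh2\pi\mu}\,d\mu .
\end{equation}
We also use the Fourier inversion theorem for odd functions. It says that if $k\in L^1(0,\infty)$, and if $G(t)=\int_0^\infty k(\mu)\sin2\mu t\,d\mu$ is in $L^1(0,\infty)$ too, then
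\begin{equation}\label{inversion}
k(\mu)=\frac4\pi\int_0^\infty G(t)\sin2\mu t\,dt\qquad\text{for a.e. }\mu>0.
\end{equation}

On the half-line $\mu>0$ introduce the measure and the functions
\begin{equation}\label{nu}
d\nu(\mu):=2\mu\tanh\pi\mu\,d\mu,\qquad v_t(\mu):=\frac{2\sin2\mu t}{\sinh\pi\mu},\quad t\in\R.
\end{equation}
By \eqref{table}, the $v_t$ satisfy the same two identities as the $u_t$:
\begin{gather}
\langle v_t,v_s\rangle_\nu=16\int_0^\infty\frac{\mu\sin2\mu t\,\sin2\mu s}{\sinh2\pi\mu}\,d\mu
=\frac12\left(\sech^2\frac{t-s}2-\sech^2\frac{t+s}2\right),\label{gramv}\\
\sech(\pi\mu)\,v_t(\mu)=\frac1\pi\int_\R\frac{v_s(\mu)}{\cosh(t-s)}\,ds .\label{convv}
\end{gather}
Moreover, pairing with $v_t$ is a sine transform. For $h\in L^2(\nu)$,
\begin{equation}\label{pairing}
\langle h,v_t\rangle_\nu=\int_0^\infty\frac{4\mu\,h(\mu)}{\cosh\pi\mu}\,\sin2\mu t\,d\mu,
\end{equation}
and $\mu h(\mu)/\cosh\pi\mu$ is in $L^1(0,\infty)$ by the Cauchy-Schwarz inequality.

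\subsection{The unitary operator $\CF$}

\begin{lemma}\label{complete}
The span of the $u_t$ is dense in $L^2(0,\infty)$, and the span of the $v_t$ is dense in $L^2(\nu)$.
\end{lemma}

\begin{proof}
If $g$ is orthogonal to every $u_t$, then $\int_0^\infty g(\xi)(\xi+p)^{-3/2}d\xi=0$ for all $p>1$. Differentiating repeatedly at $p=2$, we see that the integrable function $g(\xi)(\xi+2)^{-3/2}$ annihilates every polynomial in $1/(\xi+2)$. By the Weierstrass approximation theorem, $g=0$. If $h$ is orthogonal to every $v_t$, then $h=0$ by \eqref{pairing} and \eqref{inversion}.
\end{proof}

\begin{theorem}\label{unitary}
There is a unitary operator $\CF:L^2(0,\infty)\to L^2(\nu)$ with $\CF u_t=v_t$ for all $t$, and $\CF\CM\CF^*$ is multiplication by $\sech\pi\mu$.
\end{theorem}

\begin{proof}
By \eqref{grameq} and \eqref{gramv}, $\|\sum a_nu_{t_n}\|=\|\sum a_nv_{t_n}\|_\nu$ for all finite sums. Thus $u_t\mapsto v_t$ defines a linear isometry of one span onto the other, and by Lemma \ref{complete} it extends to a unitary operator $\CF$. For any $g\in L^2(0,\infty)$, \eqref{conveq} and \eqref{convv} give
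\[
\langle\CF g,\CF\CM u_t\rangle_\nu
=\frac1\pi\int_\R\frac{\langle g,u_s\rangle}{\cosh(t-s)}\,ds
=\frac1\pi\int_\R\frac{\langle\CF g,v_s\rangle_\nu}{\cosh(t-s)}\,ds
=\langle\CF g,\sech(\pi\mu)v_t\rangle_\nu .
\]
Fubini's theorem applies because $\|u_s\|=\|v_s\|_\nu\le1$. So the bounded operators $\CF\CM$ and $\sech(\pi\mu)\CF$ agree on every $u_t$, and hence everywhere.
\end{proof}

\subsection{The kernel of $\CF$}

For $\mu>0$ and $\xi>-1$ define
\begin{equation}\label{psi}
\psi_\mu(\xi):=\frac{\cosh\pi\mu}{\pi\mu}\int_0^\infty u_t(\xi)\sin2\mu t\,dt
=\frac{\cosh\pi\mu}{\pi}\int_\R\frac{\cos2\mu t}{\sqrt{\xi+\cosh^2t}}\,dt .
\end{equation}
The second form comes from \eqref{ut} on integrating by parts. Expanding it in powers of $\xi$ (Proposition \ref{series}) shows that
\begin{equation}\label{hyp}
\psi_\mu(\xi)=\Fh\left(\tfrac12+i\mu,\tfrac12-i\mu;1;-\xi\right),
\end{equation}
which is the Legendre function $P_{-1/2+i\mu}(1+2\xi)$.

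\begin{theorem}\label{kernel}
If $g\in L^2(0,\infty)$ and $(1+\xi)^{-1/2}g(\xi)$ is integrable, then
\begin{equation}
\CF[g](\mu)=\int_0^\infty\psi_\mu(\xi)g(\xi)\,d\xi .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{ut}, $\int_0^\infty|u_t(\xi)|\,dt=(1+\xi)^{-1/2}$, so $g(\xi)u_t(\xi)$ is integrable over $\xi,t>0$. In particular, $\langle\CF g,v_t\rangle_\nu=\langle g,u_t\rangle$ is integrable in $t$. From \eqref{pairing} and \eqref{inversion} we get
\[
\CF[g](\mu)=\frac{\cosh\pi\mu}{\pi\mu}\int_0^\infty\langle g,u_t\rangle\sin2\mu t\,dt .
\]
Changing the order of integration finishes the proof.
\end{proof}

\section{Spectral properties and diagonalization of $\CH_L$, $\CH_R$}\label{secH}

From now on $\lambda\in(0,1)$ and $\mu\in(0,\infty)$ are related by $\lambda=\sech\pi\mu$. The operators $W_j:=\CF V_j^*$ map $L^2(I_j)$ unitarily onto $L^2(\nu)$. By Proposition \ref{mobius} and Theorem \ref{unitary},
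\begin{equation}\label{Wdiag}
W_R\CH_LW_L^*=-\lambda,\qquad W_L\CH_RW_R^*=\lambda,\qquad W_j\CH_j^*\CH_jW_j^*=\lambda^2 .
\end{equation}
By Theorem \ref{kernel},
\begin{equation}\label{W}
W_j[f](\mu)=\int_{I_j}\frac{\sqrt\kappa}{|x|}\,\psi_\mu(\xi_j(x))f(x)\,dx
\end{equation}
for all $f\in L^2(I_j)$ such that $|x|^{-1/2}f(x)$ is integrable. These $f$ are dense, and the integral operators below are understood to be defined on them and extended by continuity. The diagonalization is now complete, and what follows only changes the normalization.

\subsection{Diagonalization of $\CH_L^*\CH_L$ and $\CH_R^*\CH_R$}

The formulas of \cite{BBKT} are written in terms of two functions $D_L$, $D_R$. In our notation they are (see Proposition \ref{match})
\begin{equation}\label{D}
D_j(x;\lambda)=-\sqrt\pi\,\psi_\mu(\xi_j(x)).
\end{equation}
The points $\xi_L(\infty)=-b_R/\ell$ and $\xi_R(\infty)=b_L/\ell$ lie in $(-1,0)$, where $\psi_\mu>0$ by Proposition \ref{series}. Hence $D_j(\infty;\lambda)\ne0$. The kernels and the spectral measures of \cite{BBKT} are
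\begin{align}
\phi_L(x,\lambda^2)&:=\frac{D_L(x;\lambda)}{\pi x\lambda D_R(\infty;\lambda)},&
d\sigma_L(\lambda^2)&:=\kappa\mu\,D_R^2(\infty;\lambda)\,d\lambda^2,\label{phiL}\\
\phi_R(x,\lambda^2)&:=\frac{-D_R(x;\lambda)}{\pi x\lambda D_L(\infty;\lambda)},&
d\sigma_R(\lambda^2)&:=\kappa\mu\,D_L^2(\infty;\lambda)\,d\lambda^2 .\label{phiR}
\end{align}
The following statement combines Theorems 3.10, 3.12 and 3.15 of \cite{BBKT}.

\begin{theorem}\label{main}
For $j=L,R$, the operator
\begin{equation}
U_j:L^2(I_j)\to L^2([0,1],\sigma_j),\qquad U_j[f](\lambda^2):=\int_{I_j}\phi_j(x,\lambda^2)f(x)\,dx,
\end{equation}
is unitary, and $U_j\CH_j^*\CH_jU_j^*$ is multiplication by $\lambda^2$. The spectrum of $\CH_j^*\CH_j$ is $[0,1]$, and it is simple and purely absolutely continuous. The resolution of the identity is
\begin{equation}\label{E}
\hat E_{j,\lambda^2}[f](x)=\int_0^{\lambda^2}\phi_j(x,\tau)\,U_j[f](\tau)\,d\sigma_j(\tau),
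\end{equation}
where the integral converges in $L^2(I_j)$.
\end{theorem}

\begin{proof}
Define the positive functions
\[
c_L(\mu):=\pi\sqrt\kappa\,\lambda\,\psi_\mu(\xi_R(\infty)),\qquad
c_R(\mu):=\pi\sqrt\kappa\,\lambda\,\psi_\mu(\xi_L(\infty)).
\]
Comparing \eqref{phiL}, \eqref{phiR} with \eqref{W} and \eqref{nu}, and using $|d\lambda^2/d\mu|=2\pi\lambda^2\tanh\pi\mu$, we find
\[
U_j=-c_j^{-1}W_j,\qquad d\sigma_j=c_j^2\,d\nu .
\]
Hence $U_j$ is unitary, and $U_j\CH_j^*\CH_jU_j^*=\lambda^2$ by \eqref{Wdiag}. Since $\sigma_j$ has a positive density on $(0,1)$, multiplication by $\lambda^2$ has simple, purely absolutely continuous spectrum $[0,1]$. Its spectral projections are multiplications by indicator functions, so $\hat E_{j,\lambda^2}=U_j^*\chi_{[0,\lambda^2]}U_j$. By Fubini's theorem, $U_j^*h=\int\phi_j(\cdot,\tau)h(\tau)\,d\sigma_j(\tau)$ when $h$ has compact support in $(0,1)$. Passing to the limit gives \eqref{E}.
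\end{proof}

\begin{remark}\label{generating}
The reason for this normalization can also be read off Lemma \ref{conv}. Multiply \eqref{conveq} by $\sin2\mu t$ and integrate over $t\in\R$. All the integrals converge absolutely, and \eqref{table}, \eqref{psi} give Mehler's formula $\CM[\psi_\mu](\xi)=\lambda\psi_\mu(\xi)$ for $\xi>-1$. Now take $f=1$ in \eqref{W} and substitute $\eta=\xi_j(x)$. The result is $W_R[1]=\pi\sqrt\kappa\,\CM[\psi_\mu](\xi_L(\infty))=c_R$, and likewise $W_L[1]=c_L$. So $U_j[1]=-1$: the constant function is a generating vector, and $\sigma_j$ is its spectral measure.
\end{remark}

\subsection{Diagonalization of $\CH_L$ and $\CH_R$}

Section 4 of \cite{BBKT} uses the spectral variable $\omega=(b_L+b_R)^2/8+|b_L|b_R(\mu^2+\frac14)$, which runs over $J=((b_L^2+b_R^2)/8,\infty)$. The kernels and measures there are
\begin{align}
\varphi_1(x,\omega)&=\frac{-b_L}{x\sqrt\pi}D_L(x;\lambda),&d\rho_1(\omega)&=\frac{\tanh\pi\mu}{b_L^2\,\ell}\,d\omega,\\
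\varphi_2(x,\omega)&=\frac{-b_R}{x\sqrt\pi}D_R(x;\lambda),&d\rho_2(\omega)&=\frac{\tanh\pi\mu}{b_R^2\,\ell}\,d\omega .
\end{align}
Let $U_1:L^2(I_L)\to L^2(J,\rho_1)$ and $U_2:L^2(I_R)\to L^2(J,\rho_2)$ be the integral operators with kernels $\varphi_1$ and $\varphi_2$.

\begin{corollary}\label{cor}
The operators $U_1$, $U_2$ are unitary, and
\begin{equation}\label{U12}
U_2\CH_LU_1^*=-\frac{b_R}{|b_L|}\sech\pi\mu,\qquad U_1\CH_RU_2^*=\frac{|b_L|}{b_R}\sech\pi\mu .
\end{equation}
Moreover, $U_1^*\sech^2(\pi\mu)U_1=U_L^*\lambda^2U_L$ and $U_2^*\sech^2(\pi\mu)U_2=U_R^*\lambda^2U_R$.
\end{corollary}

\begin{proof}
By \eqref{W}, \eqref{D} and $d\omega=2|b_L|b_R\,\mu\,d\mu$,
\[
U_1=\frac{|b_L|}{\sqrt\kappa}W_L,\quad d\rho_1=\frac{\kappa}{b_L^2}\,d\nu,\qquad
U_2=\frac{b_R}{\sqrt\kappa}W_R,\quad d\rho_2=\frac{\kappa}{b_R^2}\,d\nu .
\]
All the assertions now follow from \eqref{Wdiag} and Theorem \ref{main}.
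\end{proof}

\begin{remark}
In \cite[Theorem 4.7, Corollary 4.8]{BBKT} the two multipliers \eqref{U12} are printed with the opposite signs, which corresponds to replacing $\varphi_1$ by $-\varphi_1$. The signs above agree with the fact that $\CH_L$ has a negative kernel, while $\varphi_1$ and $\varphi_2$ are positive at $\mu=0$. Similarly, $U_R[1]$ is given there as $1$ rather than $-1$. Neither sign affects Theorem \ref{main}.
\end{remark}

\appendix

\section{Properties of $\psi_\mu$}\label{app}

\begin{proposition}\label{series}
The function \eqref{psi} is given by \eqref{hyp}, and it is positive on $(-1,0]$.
\end{proposition}

\begin{proof}
Let $A_n=\int_\R\cos2\mu t\,\sech^{2n+1}t\,dt$. By \eqref{table}, $A_0=\pi\sech\pi\mu$. Integrating by parts twice and using $(\sech^mt)''=m^2\sech^mt-m(m+1)\sech^{m+2}t$, we get
\[
A_{n+1}=\frac{(n+\frac12)^2+\mu^2}{(n+\frac12)(n+1)}\,A_n .
\]
For $|\xi|<1$, the binomial expansion of the last integrand in \eqref{psi} therefore yields
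\[
\psi_\mu(\xi)=\sum_{n=0}^\infty\frac{(\frac12)_n}{n!}\,\frac{A_n}{A_0}\,(-\xi)^n
=\sum_{n=0}^\infty\frac{(\frac12+i\mu)_n(\frac12-i\mu)_n}{(n!)^2}\,(-\xi)^n .
\]
This is the hypergeometric series, and its terms are nonnegative for $\xi\le0$. Both sides of \eqref{hyp} are analytic for $\xi>-1$, so they agree there.
\end{proof}

It remains to compare notation. Let $a=-\frac12+i\mu$ and $w=1+\xi_R(x)=-\xi_L(x)$. Written out, the definition in \cite[Section 3.2]{BBKT} is $D_R=X+Y$ and $D_L=-e^{a\pi i}X+e^{-a\pi i}Y$, where
\begin{align*}
X&=-\frac{\tan(a\pi)\,\Gamma(a+1)}{4^{a+1}\,\Gamma(a+\frac32)}\,w^{-a-1}\,\Fh(a+1,a+1;2a+2;1/w),\\
Y&=-\frac{4^a\,\Gamma(a+\frac12)}{\Gamma(a+1)}\,w^{a}\,\Fh(-a,-a;-2a;1/w).
\end{align*}
Here $w>1$ on $I_R$, and $w<0$, with $\arg w=\pi$, on $I_L$. Each $D_j$ is continued analytically from $I_j$ to $x=\infty$.

\begin{proposition}\label{match}
The functions $D_L$, $D_R$ so defined satisfy \eqref{D}.
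\end{proposition}

\begin{proof}
Put $T_b(w)=\Gamma(2b+1)\Gamma(b+1)^{-2}\,\Fh(-b,-b;-2b;1/w)$. By the duplication and reflection formulas for the Gamma function, $X=-\sqrt\pi\,w^{-a-1}T_{-a-1}(w)$ and $Y=-\sqrt\pi\,w^aT_a(w)$. On $I_L$, the factors $-e^{a\pi i}$ and $e^{-a\pi i}$ turn the powers of $w$ into powers of $|w|$. Thus, for both values of $j$,
\[
D_j=-\sqrt\pi\left(|w|^aT_a(w)+|w|^{-a-1}T_{-a-1}(w)\right)\quad\text{on }I_j .
\]
By the standard connection formulas \cite[15.8.2, 15.8.3]{DLMF}, the expression in parentheses equals $\Fh(-a,a+1;1;w)$ for $w<0$ and $\Fh(-a,a+1;1;1-w)$ for $w>1$. In view of \eqref{hyp}, these are $\psi_\mu(\xi_L(x))$ and $\psi_\mu(\xi_R(x))$.
\end{proof}

\end{document}
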